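\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathcal{C}(S)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Rigidity of geometrically finite subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue for $\Mod$ of Thurston's compactness theorem for acylindrical manifolds. It implies a converse to the combination theorems for parabolically geometrically finite groups: all such subgroups of a given torsion-free isomorphism type are assembled from finitely many rigid pieces and virtual twist groups.
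\end{abstract}

\section{Introduction}

Convex cocompact subgroups of mapping class groups were defined by Farb and Mosher \cite{FM} on the model of Kleinian groups. Dowdall, Durham, Leininger, and Sisto \cite{DDLS} allowed cusps made of multitwists and arrived at \textit{parabolically geometrically finite} (PGF) groups. Apart from convex cocompact groups and Veech groups \cite{T}, the main source of examples is combination. Loa \cite{L} takes free products of twist groups, and Udall \cite{U}, extending Leininger and Reid \cite{LR}, amalgamates along twist groups. These constructions give infinitely many nonconjugate copies of one group. In this paper we show that combination is the only way for this to happen.

Let $S = S_{g,p}$ be a connected orientable surface with $\xi(S) = 3g+p-3 \geq 2$. A subgroup of $\Mod$ is \textit{reducible} if it preserves a nonempty multicurve, so the trivial group is reducible. It is a \textit{twist group} if it consists of multitwists about a single multicurve. Let $G$ be a group with a finite, possibly empty, family $\PP$ of finitely generated subgroups. Roughly, a subgroup $H$ \textit{cuts} $(G,\PP)$ if a neighborhood of $H$ separates the Cayley graph into two deep pieces without separating any coset of a member of $\PP$. The definition is in section 2.3. Let $\Aut(G,\PP)$ be the group of automorphisms that restrict to a conjugation on each member of $\PP$. Our main result assumes no form of geometric finiteness, and it allows reducible elements of every kind.

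\begin{thm} \label{thm: main}
Let $G$ be torsion-free and finitely presented. Up to conjugacy in $\Mod$ and precomposition with $\Aut(G,\PP)$, there are only finitely many injective homomorphisms $\rho: G \to \Mod$ such that
\begin{enumerate}
\item $\rho(G)$ contains a pseudo-Anosov,
\item $\rho(P)$ is a twist group for each $P \in \PP$, and
\item no subgroup with reducible image cuts $(G,\PP)$.
\end{enumerate}
\end{thm}

Condition (3) plays the role of acylindricity in Thurston's compactness theorem \cite{Th2}. When $\PP$ is empty and $\rho(G)$ is purely pseudo-Anosov, it just says that $G$ is one-ended. In that case the finiteness of the set of conjugacy classes of images is due to Bowditch \cite{Bo4} for surface groups and to Dahmani and Fujiwara \cite{DF} in general. These are the closest earlier results. They exclude all reducible elements, and hence all cusps. Behrstock, Dru\c{t}u, and Sapir \cite{BDS} allow reducible elements. They show that a finitely presented group with infinitely many nonconjugate homomorphisms to $\Mod$ virtually splits. That conclusion holds for all surface groups and hyperbolic 3-manifold groups, so it gives no finiteness for them. For hyperbolic and relatively hyperbolic targets see \cite{RS, De, Da}.

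Now let $G$ be hyperbolic relative to a family $\QQ$. We call an injective homomorphism $\rho: G \to \Mod$ \textit{type-preserving} if $\rho(g)$ is pseudo-Anosov exactly when $g$ is loxodromic, and $\rho(Q)$ is virtually a twist group for each $Q \in \QQ$ that is not one-ended. The inclusion of a PGF group is type-preserving. For these homomorphisms condition (3) follows from a property of the Bowditch boundary.

\begin{thm} \label{thm: rigid}
Let $G$ be torsion-free, finitely presented, and hyperbolic relative to $\QQ$. Suppose $\partial(G,\QQ)$ has more than one point, is connected, and has no parabolic cut point. Then the images of the type-preserving homomorphisms $G \to \Mod$ fall into finitely many conjugacy classes.
\end{thm}

The theorem applies, for instance, to the fundamental group of any finite area hyperbolic surface. So there are finitely many PGF subgroups of each such topological type up to conjugacy, and the twisting at their cusps is bounded. For Veech groups this kind of finiteness is due to Smillie and Weiss \cite{SW}. Removing the hypothesis on the boundary gives the converse to the combination theorems.

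\begin{thm} \label{thm: converse}
Let $G$ be torsion-free and hyperbolic relative to a family $\QQ$ of virtually Abelian groups. There are a finite graph of groups decomposition of $G$, with trivial or parabolic edge groups, and a finite list $\mathcal{L}$ of subgroups of $\Mod$ with the following property. If $\rho$ is an isomorphism from $G$ to a subgroup that is PGF relative to $\rho(\QQ)$, then the image of each vertex group is either virtually a twist group or conjugate to a member of $\mathcal{L}$.
\end{thm}

Kent and Leininger \cite{KL} found a type-preserving representation of the figure-eight knot group and asked which hyperbolic manifolds have one. Our last result says that on a fixed surface these are scarce. Note that in dimension 3 a volume bound generally admits infinitely many manifolds.

\begin{thm} \label{thm: volume}
Fix $d \geq 3$ and $V>0$. Only finitely many conjugacy classes of subgroups of $\Mod$ are type-preserving images of fundamental groups of complete orientable hyperbolic $d$-manifolds of volume at most $V$.
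\end{thm}

\subsection{Plan of the paper}
Section 2 collects the results we quote. The proof of Theorem 1.1 has two parts, according to whether a sequence of homomorphisms has bounded displacement in the curve graph. The same division appears in \cite{DF, GH}. Section 3 treats the bounded case and contains the main new argument. It removes large subsurface projections, one level of complexity at a time, by a majority vote among three markings. Section 4 treats the unbounded case by the shortening argument of Rips and Sela and completes the proof. Theorems 1.2 and 1.3 are proved in section 5, and Theorem 1.4 in section 6.

\section{Background}

\subsection{Curves and markings}
The curve graph $(\C,d_S)$ is $\delta$-hyperbolic. Its loxodromic elements are the pseudo-Anosovs, and their stable translation lengths have a positive lower bound \cite{MM1}. The action of $\Mod$ is \textit{acylindrical} \cite{Bo3}: for each $\varepsilon$ there are $R,N$ such that at most $N$ mapping classes move each of two given points at distance at least $R$ by at most $\varepsilon$. The elements commuting with a nonzero power of a given pseudo-Anosov lie in a single virtually cyclic group \cite{I}.

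A \textit{domain} is an essential connected subsurface other than a pair of pants, up to isotopy. We include annuli and $S$ itself. The \textit{level} of $Y$ is $0$ if $Y$ is an annulus and $\xi(Y)$ otherwise. Level increases strictly under proper nesting. Let $\M$ be the marking graph of \cite{MM2}. It is locally finite, and $\Mod$ acts on it properly and cocompactly. We write $\pi_Y$ for subsurface projection and $d_Y(\cdot,\cdot)$ for the diameter of the union of two projections.

\begin{thm} \label{thm: markings}
There is $B=B(S)$ such that the following hold for markings $\mu,\nu,\mu_1,\mu_2,\mu_3$.
\begin{enumerate}
\item For each $K$ there is $K'$ such that if $d_Y(\mu,\nu) \leq K$ for all $Y$, then $d_\M(\mu,\nu) \leq K'$.
\item For each $K$ there is $K'$ such that if $d_Z(\mu,\nu) \leq K$ for all $Z$ of level greater than $k$, then at most $K'$ domains $Y$ of level $k$ have $d_Y(\mu,\nu) > B$.
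\item There is a marking $m$, called a centroid, with $d_Y(m,\mu_i) \leq d_Y(\mu_i,\mu_j)+B$ for all $Y$ and all $i \neq j$.
\end{enumerate}
\end{thm}

Part (1) follows from the distance formula \cite[Theorem 6.12]{MM2}, part (2) from \cite[Lemma 2.5]{BHS}, and part (3) from the centroid construction of \cite{BM}.

\subsection{Multitwists}
The \textit{support} of a multitwist is the set of curves that occur in it with nonzero exponent. The next lemma extends the argument of \cite[Lemma 3.1]{L} from $S$ to all domains.

\begin{lemma} \label{lem: twist}
There are $N_0,B_0$, depending only on $S$, with the following property. If a curve $a$ lies in the support of a multitwist $t$ and $\pi_Y(a) \neq \emptyset$, then for every marking $\mu$
\begin{equation*}
d_Y(\mu,a) \leq d_Y(\mu,t^{N_0}\mu)+B_0.
\end{equation*}
\end{lemma}

\begin{proof}
Twists about curves disjoint from $a$ have uniformly bounded orbits in the annular graph of $a$. So $d_a(\mu,t^{N_0}\mu)$ is at least $N_0$ minus a uniform constant. Take $N_0$ large.

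If $a$ is a nonperipheral curve of $Y$, the bounded geodesic image theorem \cite[Theorem 3.1]{MM2} forces a geodesic from $\pi_Y(\mu)$ to $\pi_Y(t^{N_0}\mu)$ to pass uniformly close to $a$. Otherwise $a$ crosses $\partial Y$. Then $d_a(\nu,\partial Y)$ is large for at least one $\nu \in \{\mu,t^{N_0}\mu\}$. By Behrstock's inequality \cite{B}, the smaller of $d_a(\nu,\partial Y)$ and $d_Y(\nu,a)$ is uniformly bounded. Hence $d_Y(\nu,a)$ is. In both cases the inequality follows.
\end{proof}

\subsection{Cuts}
Fix a finite symmetric generating set $X$ of $G$ that contains generators of each $P \in \PP$. Let $\G$ be the Cayley graph. Each coset $gP$ spans a connected subgraph. For a subgroup $H$, let $N_r(H)$ be the set of vertices within distance $r$ of $H$. A set is $H$-\textit{shallow} if it lies in some $N_r(H)$, or equivalently in finitely many cosets $Hg$. Otherwise it is $H$-\textit{deep}. The \textit{coboundary} of $A \subset G$ is the set of edges with exactly one endpoint in $A$.

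We say that $H$ \textit{cuts} $(G,\PP)$ if there are $A \subset G$ and $r \geq 0$ such that
\begin{enumerate}
\item[(C1)] the coboundary of $A$ has all its endpoints in $N_r(H)$,
\item[(C2)] for all $g \in G$ and $P \in \PP$, one of $gP \cap A$ and $gP - A$ lies in $N_r(H)$, and
\item[(C3)] both $A$ and $G-A$ are $H$-deep.
\end{enumerate}
For $\PP=\emptyset$ this says that $(G,H)$ has more than one end in the sense of Kropholler and Roller \cite{KR}. The notion is unchanged if we alter $X$ or conjugate the members of $\PP$, so it is invariant under $\Aut(G,\PP)$. If $G$ splits over the trivial group relative to $\PP$, then the trivial group cuts $(G,\PP)$. One takes for $A$ the preimage of a half of the Bass--Serre tree under an orbit map.

\begin{lemma} \label{lem: fg}
If $G$ is finitely presented and $H$ cuts $(G,\PP)$, then so does a finitely generated subgroup of $H$.
\end{lemma}

\begin{proof}
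Take $A,r$ as above, and let $\ell \geq 1$ bound the lengths of the relators. The group $H$ acts transitively on the components $U_i$ of the subgraph spanned by $N_{r+\ell}(H)$. The stabilizer $H_i \leq H$ of $U_i$ acts on it freely with finitely many orbits of vertices, so it is finitely generated.

Let $E_i$ be the part of the coboundary of $A$ in $U_i$. A relator loop that contains an edge of the coboundary lies in a single $U_i$. So every loop crosses each $E_i$ an even number of times, and $E_i$ is the coboundary of a set $A_i$. Clearly $A_i$ satisfies (C1) for $H_i$.

For (C2), let $C=gP$ and let $M$ be one of $C \cap A$, $C-A$ that lies in $N_r(H)$. The edges of $C$ that leave $M \cap U_i$ are exactly the edges of $E_i$ in $C$. As $C$ is connected, $M \cap U_i$ equals $C \cap A_i$ or $C-A_i$. This proves (C2).

Suppose (C3) fails for every $i$. Passing to complements, we may assume each $A_i$ is $H_i$-shallow. Then $A_i$ lies in the union of $U_i$ and the $H_i$-shallow components of $\G-U_i$. There are finitely many $H_i$-orbits of components. So $A_i$ lies within bounded distance of $U_i$, and by transitivity the bound is independent of $i$. The mod 2 sum of the $A_i$ is therefore locally finite and $H$-shallow. It has the same coboundary as $A$, so it is $A$ or $G-A$. This contradicts (C3) for $A$.
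\end{proof}

\subsection{Real trees}
The following is a special case of the relative version of Guirardel's structure theorem \cite[Theorem 5.1]{Gu}. Its last sentence is the shortening theorem for surface components \cite[Section 5]{RS}; see also \cite[Section 4]{WR}.

\begin{thm} \label{thm: trees}
Let a finitely generated torsion-free group $G$ act minimally and nontrivially on a real tree $T$, with each $P \in \PP$ fixing a point. Suppose that tripod stabilizers are trivial, and that an arc with nontrivial stabilizer has the same stabilizer as each of its subarcs. Suppose $G$ does not split over the trivial group relative to $\PP$. Then $T$ is a finite graph of actions whose vertex actions are simplicial, axial (a line with dense orbits), or of surface type. If one of surface type occurs, then for each $x \in T$ there is $\alpha \in \Aut(G,\PP)$ with
\begin{equation*}
\sum_{s \in X} d_T(x,\alpha(s)x) < \sum_{s \in X} d_T(x,sx).
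\end{equation*}
\end{thm}

Here arcs are nondegenerate and stabilizers are pointwise.

\subsection{Relative hyperbolicity and geometric finiteness}
We follow \cite{Bo5} and take peripheral subgroups to be infinite and finitely generated. The boundary $\partial(G,\QQ)$ is the Gromov boundary of the cusped space, which is $\G$ with a horoball attached along each peripheral coset \cite{GM}. A subgroup with no loxodromic element is finite or parabolic, provided $G$ is torsion-free \cite{Tu}. For each $r$, the $r$-neighborhoods of distinct peripheral cosets meet in sets of uniformly bounded diameter.

A subgroup of $\Mod$ is PGF if it is hyperbolic relative to virtual twist groups and its coned-off Cayley graph admits an equivariant quasiisometric embedding into $\C$. Its loxodromic elements are then exactly its pseudo-Anosovs.

The relative Grushko decomposition and Bowditch's maximal peripheral splitting \cite{Bo1, Bo2} give the following.

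\begin{thm} \label{thm: peripheral}
Let $G$ be torsion-free and hyperbolic relative to virtually Abelian groups. Then $G$ is the fundamental group of a finite graph of groups with trivial or parabolic edge groups, in which each vertex group $G_v$ is trivial, parabolic, or of the following kind. It is hyperbolic relative to its infinite intersections with the maximal parabolic subgroups of $G$, and its boundary has more than one point, is connected, and has no cut point.
\end{thm}

\section{Bounded Displacement in the Curve Graph}

For a homomorphism $\rho: G \to \Mod$ define
\begin{equation*}
\lambda(\rho) = \min_x \sum_{s \in X} d_S(x,\rho(s)x),
\end{equation*}
where $x$ ranges over the vertices of $\C$. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$. The phrase ``for almost every $n$'' refers to $\omega$. In this section the homomorphisms need not be injective.

\begin{thm} \label{thm: bounded}
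Let $G$ be finitely presented, and let $\rho_n: G \to \Mod$ be homomorphisms that satisfy conditions (1) and (2) of Theorem 1.1. Suppose $\lim_\omega \lambda(\rho_n) < \infty$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Almost all of the $\rho_n$ lie in one conjugacy class.
\item[(b)] Some subgroup $H$ cuts $(G,\PP)$ and has $\rho_n(H)$ reducible for almost every $n$.
\end{enumerate}
\end{thm}

For the rest of the section we assume that (b) fails, and we prove (a).

\subsection{Limit domains}
A \textit{limit marking} is a sequence $\mu=(\mu_n)$ of markings, and a \textit{limit domain} is a sequence $Y=(Y_n)$ of domains. We identify sequences that agree for almost every $n$. The group $G$ acts on both through the $\rho_n$. The level of $Y$ is the level of almost every $Y_n$. Set
\begin{equation*}
d_Y(\mu,\nu) = \lim_\omega d_{Y_n}(\mu_n,\nu_n) \in [0,\infty].
\end{equation*}

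\begin{lemma} \label{lem: stabilizer}
The stabilizer $H_Y$ of a limit domain $Y$ of level less than $\xi(S)$ has infinite index in $G$ and does not cut $(G,\PP)$.
\end{lemma}

\begin{proof}
Each finitely generated subgroup of $H_Y$ preserves $Y_n$ for almost every $n$, so its image is reducible for almost every $n$. If $H_Y$ had finite index it would be finitely generated, and this would contradict condition (1). If $H_Y$ cut $(G,\PP)$, Lemma \ref{lem: fg} would give (b).
\end{proof}

Call a limit marking $\mu$ \textit{$k$-tame} if $d_Y(\mu,s\mu)<\infty$ for all $s \in X$ and all limit domains $Y$ of level at least $k$. By the triangle inequality, $d_Y(g\mu,g'\mu)$ is then finite for all such $Y$ and all $g,g' \in G$. Testing on domains $Y_n$ that maximize the projection, we also obtain a constant $K$ such that for almost every $n$
\begin{equation} \label{eq: uniform}
d_Z(\mu_n,\rho_n(s)\mu_n) \leq K \quad \text{for all } s \in X \text{ and all domains } Z \text{ of level at least } k.
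\end{equation}

A $\xi(S)$-tame marking exists: let $\mu_n$ contain a curve that realizes $\lambda(\rho_n)$. Now fix $0 \leq k < \xi(S)$ and a $(k+1)$-tame marking $\mu$. We will construct a $k$-tame one.

\subsection{The main class}
Let $\YY$ be the set of limit domains $Y$ of level $k$ with $d_Y(\mu,s\mu)=\infty$ for some $s \in X$. Any finitely many distinct limit domains are distinct for almost every $n$. So $\YY$ is finite by \eqref{eq: uniform} and Theorem \ref{thm: markings}(2).

Each limit domain $Y$ of level $k$ defines an equivalence relation on $G$ by
\begin{equation*}
g \sim_Y g' \iff d_Y(g\mu,g'\mu)<\infty.
\end{equation*}
Call an edge of $\G$ \textit{bad for $Y$} if its endpoints are not equivalent. If the edge from $g$ to $gs$ is bad, then $g^{-1}Y \in \YY$.

\begin{lemma} \label{lem: class}
For each limit domain $Y$ of level $k$, exactly one $\sim_Y$-class $A_Y$ has $H_Y$-shallow complement. Moreover $A_{gY}=gA_Y$ for all $g \in G$.
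\end{lemma}

\begin{proof}
Write $H=H_Y$. For $Y' \in \YY$, the set of $g$ with $g^{-1}Y=Y'$ is empty or a coset $Hg_0$. Since $\YY$ is finite, there is $r$ such that all bad edges have their endpoints in $N_r(H)$.

The graph $H \backslash \G$ is connected and locally finite, and it is infinite by Lemma \ref{lem: stabilizer}. Removing the image of $N_r(H)$ leaves an infinite component. A lift of this component is connected and $H$-deep and has no bad edges. So there is an $H$-deep class $A$. Its coboundary consists of bad edges, so $A$ satisfies (C1).

We claim that $A$ satisfies (C2) with the constant $r+N_0$. Let $C=gP$ with $P \in \PP$.

\textbf{Case 1}: For some $t \in X \cap P$ and almost every $n$, the support of $\rho_n(gtg^{-1})$ contains a curve $a_n$ with $\pi_{Y_n}(a_n) \neq \emptyset$.

Since $\rho_n(P)$ is Abelian, $\rho_n(xtx^{-1})=\rho_n(gtg^{-1})$ for all $x \in C$. Writing $a=(a_n)$, Lemma \ref{lem: twist} gives
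\begin{equation*}
d_Y(x\mu,a) \leq d_Y(x\mu,xt^{N_0}\mu)+B_0.
\end{equation*}
If $x \notin N_{r+N_0}(H)$, the path $x,xt,\dots,xt^{N_0}$ has no bad edge, so the right side is finite. Hence all points of $C-N_{r+N_0}(H)$ are equivalent.

\textbf{Case 2}: There is no such $t$.

Then each $gtg^{-1}$ fixes $Y$, so $gPg^{-1} \leq H$ and $C \subset Hg$. Either $C$ lies in $N_r(H)$ or it is disjoint from $N_r(H)$. In the second event it has no bad edges and lies in one class.

This proves the claim. Since $H$ does not cut $(G,\PP)$, condition (C3) fails, so $G-A$ is shallow. There cannot be a second class with shallow complement, because $G$ is deep. Equivariance follows from uniqueness.
\end{proof}

\subsection{The vote}
We regard the projections of the markings $a\mu$, $a \in A_Y$, as the correct position in the curve graph of $Y$. The domains in which $\mu$ itself is wrong form the set
\begin{equation*}
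W = \{Y \text{ of level } k \mid 1 \notin A_Y\}.
\end{equation*}
By equivariance, $g \notin A_Y$ if and only if $Y \in gW$.

\begin{lemma} \label{lem: finite}
The set $W$ is finite.
\end{lemma}

\begin{proof}
If $Y \in W$, there are at least two $\sim_Y$-classes and hence a bad edge. So $Y=g^{-1}Y'$ for some $g \in G$ and $Y' \in \YY$. The condition $1 \notin A_Y$ says that $g \notin A_{Y'}$. By Lemma \ref{lem: class} this confines $g$ to finitely many cosets $H_{Y'}g_i$. So $Y$ is one of the finitely many domains $g_i^{-1}Y'$.
\end{proof}

\begin{lemma} \label{lem: vote}
There is a $k$-tame limit marking.
\end{lemma}

\begin{proof}
Neumann's separation lemma \cite{N} says that if a group acts with only infinite orbits, then any finite set can be moved off any other finite set. By Lemmas \ref{lem: stabilizer} and \ref{lem: finite}, we can therefore choose $g_1,g_2,g_3$ so that $g_1W,g_2W,g_3W$ are pairwise disjoint. Let $m_n$ be a centroid of the three markings $\rho_n(g_i)\mu_n$, and let $m=(m_n)$.

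Let $Y$ have level $k$. It belongs to at most one set $g_iW$, so at least two of the $g_i$ lie in $A_Y$. By Theorem \ref{thm: markings}(3),
\begin{equation} \label{eq: correct}
d_Y(m,a\mu)<\infty \quad \text{for all } a \in A_Y.
\end{equation}
This holds for every $Y$ of level $k$. Since $s^{-1}a \in A_{s^{-1}Y}$, it also gives
\begin{equation*}
d_Y(sm,a\mu) = d_{s^{-1}Y}(m,s^{-1}a\mu) < \infty.
\end{equation*}
Together with \eqref{eq: correct} this shows $d_Y(m,sm)<\infty$.

If $Y$ has level greater than $k$, any two translates of $\mu$ are at finite $d_Y$-distance. The same argument then applies with $A_Y=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bounded}]
By Lemma \ref{lem: vote} and descending induction there is a $0$-tame marking $\mu$. By \eqref{eq: uniform} and Theorem \ref{thm: markings}(1), there is $K'$ such that $d_\M(\mu_n,\rho_n(s)\mu_n) \leq K'$ for all $s \in X$ and almost every $n$. Conjugate the $\rho_n$ so that the $\mu_n$ lie in a fixed finite set. As the action on $\M$ is proper, finitely many tuples $(\rho_n(s))_{s \in X}$ are possible. One of them occurs for almost every $n$.
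\end{proof}

\section{Proving Theorem 1.1}

\subsection{The limiting tree}
Let $G$ be finitely generated and torsion-free. Let $\rho_n: G \to \Mod$ be \textit{stably injective}, meaning that each $g \neq 1$ has nontrivial image for almost every $n$. Suppose $\lambda_n=\lambda(\rho_n)$ has $\omega$-limit $\infty$, and let $x_n$ realize $\lambda_n$.

We use the construction of Bestvina and Paulin. The ultralimit of $(\C,d_S/\lambda_n,x_n)$ is a real tree with a $G$-action and a basepoint $x$. The function $y \mapsto \sum_{s \in X} d(y,sy)$ attains its minimum value $1$ at $x$. So there is no global fixed point, and $x$ lies in the minimal invariant subtree $T$. An element that is hyperbolic on $T$ has pseudo-Anosov image for almost every $n$. The next lemma is a standard use of acylindricity; compare \cite{GH}.

\begin{lemma} \label{lem: arcs}
Let $g,h \in G$ with $g \neq 1$.
\begin{enumerate}
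\item If $g$ fixes an arc of $T$, then $\rho_n(g)$ is pseudo-Anosov for almost every $n$.
\item The element $g$ fixes no tripod.
\item If $g$ and $h$ fix a common arc, or act by translations on a common line, then $h$ commutes with a nonzero power of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose an isometry of $\C$ moves the endpoints of a long geodesic segment by a small fraction of its length. Then on the middle third it agrees, up to $O(\delta)$, with a shift along the segment. Shifts add under composition, up to $O(\delta)$. The shift is $O(\delta)$ unless the isometry is loxodromic. By acylindricity there is $N$ such that, on any long enough segment, at most $N$ mapping classes have shift within the $O(\delta)$ bounds that occur below. We apply this to segments that converge to arcs of $T$.

For almost every $n$, the images of $1,g,\dots,g^N$ are distinct. If (1) failed, all of them would have shift $O(\delta)$, which is impossible.

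If $g$ fixes a tripod, orient its legs away from the center. For each $g^i$, any two of the shifts on the three legs have sum $O(\delta)$. So every shift is $O(\delta)$, which is again impossible.

For (3), use the common fixed arc, or a subarc of the line that is much longer than $N$ times the two translation lengths. The commutators $[g^i,h]$ with $0 \leq i \leq N$ have shift $O(\delta)$. So two of them have the same image for almost every $n$, and are thus equal in $G$. Then $h$ commutes with $g^{i-j}$ for some $i \neq j$.
\end{proof}

\subsection{Shortening}
Call $\rho$ \textit{short} if $\lambda(\rho) \leq \lambda(\rho \circ \alpha)$ for all $\alpha \in \Aut(G,\PP)$. Since $\lambda$ takes integer values, every $\Aut(G,\PP)$-orbit contains a short homomorphism.

\begin{lemma} \label{lem: short}
Suppose $G$ does not split over the trivial group relative to $\PP$. Then $\lambda$ is bounded on the short injective homomorphisms that send each $P \in \PP$ to a twist group.
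\end{lemma}

\begin{proof}
Suppose not, and form $T$ from a sequence with $\lambda_n \to \infty$. Each $P \in \PP$ is finitely generated and contains no element that is hyperbolic on $T$, so it fixes a point.

Let $g \neq 1$ fix an arc or be hyperbolic on $T$. Some $\rho_n(g)$ is pseudo-Anosov. Since $\rho_n$ is injective and $G$ is torsion-free, the elements that commute with a nonzero power of $g$ lie in one infinite cyclic group. Lemma \ref{lem: arcs}(3) now shows that arc stabilizers are cyclic, and that no subgroup acts on a line with dense orbits.

If $g \neq 1$ fixes an arc, its fixed set is an interval by Lemma \ref{lem: arcs}(2). Any $h$ that fixes a subarc commutes with $g$. It therefore preserves this interval, and so fixes it pointwise. Thus Theorem \ref{thm: trees} applies, and there are no axial components.

\textbf{Case 1}: There is a component of surface type. The automorphism $\alpha$ from Theorem \ref{thm: trees} satisfies $\lambda(\rho_n \circ \alpha)<\lambda_n$ for almost every $n$. This is a contradiction.

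\textbf{Case 2}: The tree $T$ is simplicial. Subdivide so that $x$ is a vertex and there are no inversions. Choose an oriented edge $e=[p,q]$ in some $[x,sx]$ with $s \in X$. Its stabilizer is nontrivial by hypothesis, so it is an infinite cyclic group $\langle c \rangle$.

Represent $p,q$ by sequences $p_n,q_n$. The pseudo-Anosov $\rho_n(c)$ moves both by $o(\lambda_n)$. So its translation length is $o(\lambda_n)$. Because that length has a uniform positive lower bound, both points lie within $o(\lambda_n)$ of a uniform quasiaxis. Hence there are integers $j_n$ with
\begin{equation} \label{eq: slide}
d_S(p_n,\rho_n(c)^{j_n}q_n) = o(\lambda_n).
\end{equation}

Suppose $[x,gx]$ crosses the translates $h_1e,\dots,h_le$ of $e$ in this order, with signs $\epsilon_1,\dots,\epsilon_l$. Put $c_i=h_ich_i^{-1}$ and
\begin{equation*}
\alpha_n(g) = c_1^{\epsilon_1 j_n} \cdots c_l^{\epsilon_l j_n} g.
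\end{equation*}
This is a power of the Dehn twist automorphism of the splitting defined by $e$. It restricts to a conjugation on each vertex stabilizer, so $\alpha_n \in \Aut(G,\PP)$.

By \eqref{eq: slide}, the image of $c_i^{\epsilon_i j_n}$ carries the point where the segment leaves $h_ie$ to within $o(\lambda_n)$ of the point where it enters. The triangle inequality then gives
\begin{equation*}
d_S(x_n,\rho_n(\alpha_n(g))x_n) \leq \big(d_T(x,gx) - l\, d_T(p,q)\big)\lambda_n + o(\lambda_n).
\end{equation*}
Summing over $g \in X$ yields $\lambda(\rho_n \circ \alpha_n)<\lambda_n$ for almost every $n$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose $\rho_1,\rho_2,\dots$ are injective, satisfy (1)--(3), and are pairwise inequivalent. The three conditions are invariant under $\Aut(G,\PP)$, so we may take each $\rho_n$ to be short. By (3) the trivial group does not cut $(G,\PP)$, so $G$ does not split over it relative to $\PP$. By Lemma \ref{lem: short} the numbers $\lambda(\rho_n)$ are bounded.

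Now apply Theorem \ref{thm: bounded}. Conclusion (a) contradicts the choice of the sequence, and conclusion (b) contradicts (3).
\end{proof}

\section{Geometrically Finite Groups}

We first translate the condition on the boundary into a condition on cuts.

\begin{lemma} \label{lem: boundary}
Let $(G,\QQ)$ be as in Theorem 1.2. Suppose $\PP$ contains a finite index subgroup of each member of $\QQ$ that is not one-ended. Then no trivial or parabolic subgroup cuts $(G,\PP)$.
\end{lemma}

\begin{proof}
Enlarge $X$ to contain generators of each $Q \in \QQ$. Let $A$ satisfy (C1) and (C2) for a trivial or parabolic subgroup $H$, with constant $r$. We show that (C3) fails. If $H$ is trivial, set $Q_0=\{1\}$ and $F=\emptyset$. Otherwise, after translating, assume $H \leq Q_0 \in \QQ$, and let $F \subset \partial(G,\QQ)$ consist of the fixed point of $Q_0$. In both cases $\partial(G,\QQ)-F$ is connected.

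\textbf{Step 1}: There is $r_1 \geq r$ such that, for every peripheral coset $C=gQ$, one of $C \cap A$ and $C-A$ lies in $N_{r_1}(Q_0)$.

This is clear if $C=Q_0$ or if $C$ misses $N_r(Q_0)$. Otherwise $D=C \cap N_r(Q_0)$ has uniformly bounded diameter, and no edge of $C-D$ is in the coboundary of $A$. If $Q$ is one-ended, all of $C$ outside a uniform neighborhood of $D$ lies in one component of $C-D$, and the claim follows.

If $Q$ is not one-ended, it has a finite index subgroup $P \in \PP$. By (C2), each coset of $P$ in $C$ lies on one side of $A$ after $D$ is removed. These cosets are infinite and at finite Hausdorff distance from each other in $C$. If two were on opposite sides, $C$ would contain coboundary edges arbitrarily far from $D$. So $C-D$ lies on one side.

\textbf{Step 2}: One of $A$ and $G-A$ has no accumulation point in $\partial(G,\QQ)-F$.

The two accumulation sets are closed and cover the boundary. It suffices to show that they meet only in $F$. Suppose $a_i \in A$ and $b_i \notin A$ both converge to a boundary point $z$. Join $a_i$ to $b_i$ by a geodesic in the cusped space. Consecutive elements of $G$ along this geodesic are adjacent in $\G$ or lie in a common peripheral coset. Some consecutive pair is separated by $A$. By (C1) and Step 1, the geodesic contains a point $y_i \in N_{r_1}(Q_0)$. By hyperbolicity $y_i \to z$, so $z \in F$.

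\textbf{Step 3}: If $A$ accumulates only in $F$, then $A$ is $H$-shallow.

Fix a loxodromic $f \in G$. For any $u,u' \in G$, at most one integer $j$ has $uf^ju' \in Q_0$, since no nonzero power of $f$ is parabolic. So for each $R$, the set
\begin{equation} \label{eq: visit}
\{j \in \Z \mid gf^j \in N_R(Q_0)\}
\end{equation}
has diameter bounded independently of $g$.

Suppose $a \in A$ is very far from $Q_0$. By the bound on \eqref{eq: visit}, one of the two sequences $(af^{\pm j})_{j \geq 0}$ avoids $N_{r+|f|}(Q_0)$. That sequence stays in $A$ by (C1). It converges to a loxodromic fixed point, which is not in $F$. This contradiction shows that $A \subset N_{r_2}(Q_0)$ for some $r_2$.

Using \eqref{eq: visit} again, for each $a \in A$ we have $af^j \notin A$ for some uniformly bounded $j$. So $a$ is within bounded distance of the coboundary of $A$, and hence of $H$.

Step 3 applies equally to $G-A$, so Steps 2 and 3 show that (C3) fails.
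\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigid}]
By \cite{I}, $\Mod$ has a subgroup of some finite index $m$ that consists of pure elements. A pure element with a nonzero power that is a multitwist is itself a multitwist, with the same support. For each $Q \in \QQ$ that is not one-ended, let $P_Q$ be the intersection of all subgroups of $Q$ of index at most $m$. It has finite index because $Q$ is finitely generated. Let $\PP$ be the family of these $P_Q$.

Let $\rho$ be type-preserving. Each $\rho(P_Q)$ is a twist group, and $\rho(G)$ contains a pseudo-Anosov. If $\rho(H)$ is reducible, then $H$ has no loxodromic element, so it is trivial or parabolic. By Lemma \ref{lem: boundary} it does not cut $(G,\PP)$. Thus Theorem 1.1 applies. Precomposition with an automorphism does not change the image, so there are finitely many images up to conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: converse}]
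Take the decomposition of Theorem \ref{thm: peripheral}. Trivial and parabolic vertex groups map to virtual twist groups. Let $G_v$ be any other vertex group. It is hyperbolic relative to finitely generated virtually Abelian groups, so it is finitely presented. An element of $G_v$ is loxodromic in $G_v$ exactly when it is loxodromic in $G$. Hence $\rho|_{G_v}$ is type-preserving. By Theorem 1.2 there are finitely many possible conjugacy classes for $\rho(G_v)$. Let $\mathcal{L}$ consist of representatives of these classes, over all such $v$.
\end{proof}

\section{Hyperbolic Manifolds of Bounded Volume}

For a finite volume hyperbolic $d$-manifold with $d \geq 3$, the cusp groups are one-ended and the Bowditch boundary is the sphere $S^{d-1}$. So Theorem 1.2 applies with no requirement that the cusps act by multitwists, and Lemma \ref{lem: boundary} holds with $\PP=\emptyset$.

\begin{proof}[Proof of Theorem \ref{thm: volume}]
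For $d \geq 4$ there are finitely many manifolds of volume at most $V$ by Wang's theorem \cite{W}, and Theorem 1.2 finishes the proof.

Let $d=3$, and suppose $\psi_n: \pi_1(M_n) \to \Mod$ are type-preserving with pairwise nonconjugate images. We use the J{\o}rgensen--Thurston theorem \cite[Chapter 5]{Th1}. After passing to a subsequence, there are a torsion-free lattice $G < \mathrm{PSL}_2(\mathbb{C})$ and surjections $\varphi_n: G \to \pi_1(M_n) < \mathrm{PSL}_2(\mathbb{C})$ that converge pointwise to the inclusion of $G$. The homomorphisms $\rho_n=\psi_n \circ \varphi_n$ are stably injective.

Suppose $\lim_\omega \lambda(\rho_n)=\infty$. In $G$, an element that commutes with a nonzero power of $g \neq 1$ commutes with $g$. So the limiting tree has Abelian arc stabilizers, by Lemma \ref{lem: arcs}(3). Abelian subgroups of $G$ are finitely generated, so the action is stable. By \cite[Theorem 9.5]{BF}, a finitely presented group with a nontrivial stable action and Abelian arc stabilizers splits over a virtually solvable subgroup. In $G$ such a subgroup is Abelian. But $G$ has no Abelian splitting, since its manifold contains no essential sphere, disk, annulus, or torus.

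So Theorem \ref{thm: bounded} applies with $\PP=\emptyset$. Conclusion (a) is excluded because the images are pairwise nonconjugate. Let $H$ be as in (b) and let $h \in H$. For almost every $n$ the element $\varphi_n(h)$ is not loxodromic, so its squared trace is $4$. The same then holds for $h$. Hence $H$ is trivial or parabolic, contrary to Lemma \ref{lem: boundary}.
\end{proof}

In particular, only finitely many hyperbolic Dehn fillings of a given cusped 3-manifold have a type-preserving representation in a given $\Mod$.

Two things are not settled here. First, our theorems restrict the rigid pieces but construct none. We do not decide whether a cusped hyperbolic 3-manifold group of finite covolume can be PGF. Second, the proof uses an ultrafilter and gives no explicit bound. Any such bound must grow quickly. For closed $S$ of genus at least $4$, Han, Rao, and Wan \cite{HRW} find at least $(ch)^{2h}$ classes of purely pseudo-Anosov surface subgroups of genus at most $h$, for some $c>0$ and all large $h$.

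\begin{thebibliography}{DDLS}

\bibitem[B]{B} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BDS]{BDS} J. Behrstock, C. Dru\c{t}u, M. Sapir, \emph{Median structures on asymptotic cones and homomorphisms into mapping class groups}, and \emph{Addendum}, Proc. Lond. Math. Soc. 102 (2011).

\bibitem[BHS]{BHS} J. Behrstock, M. Hagen, A. Sisto, \emph{Hierarchically hyperbolic spaces II}, Pacific J. Math. 299 (2019).

\bibitem[BM]{BM} J. Behrstock, Y. Minsky, \emph{Centroids and the rapid decay property in mapping class groups}, J. Lond. Math. Soc. 84 (2011).

\bibitem[BF]{BF} M. Bestvina, M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995).

\bibitem[Bo1]{Bo1} B. Bowditch, \emph{Boundaries of geometrically finite groups}, Math. Z. 230 (1999).

\bibitem[Bo2]{Bo2} B. Bowditch, \emph{Peripheral splittings of groups}, Trans. Amer. Math. Soc. 353 (2001).

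\bibitem[Bo3]{Bo3} B. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008).

\bibitem[Bo4]{Bo4} B. Bowditch, \emph{Atoroidal surface bundles over surfaces}, Geom. Funct. Anal. 19 (2009).

\bibitem[Bo5]{Bo5} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[Da]{Da} F. Dahmani, \emph{Accidental parabolics and relatively hyperbolic groups}, Israel J. Math. 153 (2006).

\bibitem[DF]{DF} F. Dahmani, K. Fujiwara, \emph{Copies of one-ended groups in mapping class groups}, Groups Geom. Dyn. 3 (2009).

\bibitem[De]{De} T. Delzant, \emph{L'image d'un groupe dans un groupe hyperbolique}, Comment. Math. Helv. 70 (1995).

\bibitem[DDLS]{DDLS} S. Dowdall, M. Durham, C. Leininger, A. Sisto, \emph{Extensions of Veech groups II}, Comment. Math. Helv. 99 (2024).

\bibitem[FM]{FM} B. Farb, L. Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. 6 (2002).

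\bibitem[GH]{GH} D. Groves, M. Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[GM]{GM} D. Groves, J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem[Gu]{Gu} V. Guirardel, \emph{Actions of finitely generated groups on $\mathbb{R}$-trees}, Ann. Inst. Fourier 58 (2008).

\bibitem[HRW]{HRW} X. H. Han, Z. Rao, J. Wan, \emph{Counting surface subgroups in cusped hyperbolic 3-manifolds}, arXiv:2602.20098.

\bibitem[I]{I} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Amer. Math. Soc., 1992.

\bibitem[KL]{KL} A. Kent, C. Leininger, \emph{Atoroidal surface bundles}, arXiv:2405.12067.

\bibitem[KR]{KR} P. Kropholler, M. Roller, \emph{Relative ends and duality groups}, J. Pure Appl. Algebra 61 (1989).

\bibitem[LR]{LR} C. Leininger, A. Reid, \emph{A combination theorem for Veech subgroups of the mapping class group}, Geom. Funct. Anal. 16 (2006).

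\bibitem[L]{L} C. Loa, \emph{Free products of Abelian groups in mapping class groups}, arXiv:2103.05144.

\bibitem[MM1]{MM1} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I}, Invent. Math. 138 (1999).

\bibitem[MM2]{MM2} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II}, Geom. Funct. Anal. 10 (2000).

\bibitem[N]{N} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. 27 (1976).

\bibitem[RS]{RS} E. Rips, Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994).

\bibitem[SW]{SW} J. Smillie, B. Weiss, \emph{Finiteness results for flat surfaces: large cusps and short geodesics}, arXiv:0802.0919.

\bibitem[T]{T} R. Tang, \emph{Affine diffeomorphism groups are undistorted}, J. Lond. Math. Soc. 104 (2021).

\bibitem[Th1]{Th1} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes.

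\bibitem[Th2]{Th2} W. Thurston, \emph{Hyperbolic structures on 3-manifolds I}, Ann. of Math. 124 (1986).

\bibitem[Tu]{Tu} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994).

\bibitem[U]{U} B. Udall, \emph{Combinations of parabolically geometrically finite groups and their geometry}, arXiv:2307.06468.

\bibitem[W]{W} H.-C. Wang, \emph{Topics on totally discontinuous groups}, in Symmetric spaces, Dekker, 1972.

\bibitem[WR]{WR} R. Weidmann, C. Reinfeldt, \emph{Makanin--Razborov diagrams for hyperbolic groups}, Ann. Math. Blaise Pascal 26 (2019).

\end{thebibliography}

\end{document}
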